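\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\RR{\mathrm{RR}}
\newcommand\OPT{\mathrm{OPT}}

\title[Round robin with release dates]
{Round robin with release dates \\ and its best competitive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Round robin shares a machine equally among the jobs that have arrived and are not yet finished. If all jobs arrive together, then its total completion time is at most twice the optimum, and this factor is sharp. If they arrive over time, the best factor was known to lie between $2.19$ and $3$. We prove that it equals
\[
  \frac{1}{1-e^{-\pi/\sqrt{27}}}=2.20406\ldots .
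\]
The same constant is sharp for weighted jobs on one machine, and for unweighted jobs on any number of identical machines. The proof has some resemblance to the one by which P\'ales and Pasteczka found the best Hardy constants of concave means.
\end{abstract}

\maketitle

\section{Introduction}

A basic result of online scheduling, due to Motwani, Phillips and Torng \cite{MPT}, rests on the inequality
\begin{equation}\label{MPT}
  \sum_{j=1}^n\sum_{i=1}^n\min(p_i,p_j)\le 2\sum_{j=1}^n(p_1+\cdots+p_j),
  \qquad 0<p_1\le\cdots\le p_n.
\end{equation}
Its left-hand side is the sum of the completion times of jobs of sizes $p_1,\dots,p_n$ when a machine is always shared equally among the unfinished jobs. This rule is called \emph{round robin}, or processor sharing, and it needs no knowledge of the sizes. The sum on the right-hand side is the cost of an optimal schedule.

In \eqref{MPT} all jobs are present from the start. We are concerned with jobs that arrive over time. An \emph{instance} is a finite nonempty set of jobs $j$ with release dates $r_j\ge0$, sizes $p_j>0$ and weights $w_j>0$. A \emph{schedule} on $m$ identical machines is a family $u=(u_j)$ of measurable rates $u_j\colon[0,\infty)\to[0,1]$ of bounded support such that
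\[
  u_j(t)=0\quad(t<r_j),\qquad \int_0^\infty u_j(t)\,dt=p_j,\qquad \sum_ju_j(t)\le m.
\]
Thus preemption and migration are allowed. The \emph{completion time} $C_j$ is the first moment by which job $j$ has received the amount $p_j$. The \emph{cost} of the schedule is $\sum_jw_jC_j$, and $\OPT$ is the infimum of the costs of all schedules. The set of \emph{active} jobs at time $t$ and its weight are
\[
  A(t):=\{j: r_j\le t<C_j\},\qquad W(t):=\sum_{j\in A(t)}w_j.
\]
On one machine, round robin gives every active job the rate $w_j/W(t)$. On $m$ machines, with all weights equal to $1$, it gives every active job the rate $\min(1,m/W(t))$. We write $\RR$ for its cost. Its \emph{competitive ratio} is the smallest constant $\Gamma$ such that
\begin{equation}\label{CR}
  \RR\le\Gamma\cdot\OPT
\end{equation}
for all instances. We denote this constant by $\Gamma_m$ for unit weights on $m$ machines, and by $\Gamma_{\rm w}$ for arbitrary weights on one machine.

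The following theorem was proved in \cite{MPT} for unit weights, and by Kim and Chwa \cite{KC} in general.

\begin{thm}
On one machine, $\RR\le2\,\OPT$ for every instance with $r_j=0$ for all $j$. The factor $2$ cannot be decreased.
\end{thm}

For arbitrary release dates, Moseley and Vardi \cite{MV} showed that $\Gamma_1\le4$. J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode \cite{JSSW} found that a different rule, which favours the jobs that have received the least service, retains the factor $2$ on one machine. Round robin does not retain it. To our knowledge, the best bounds so far are those of J\"ager, Lindermayr and Megow \cite{JLM}.

\begin{thm}\label{thm:JLM}
We have $\Gamma_1\ge2.19$, and $\Gamma_m\le3$ for every $m\in\N$.
\end{thm}

These bounds were obtained in a study of proportional fairness, which extends round robin to arbitrary packing constraints on the rates \cite{IKM}. J\"ager, Lindermayr and Zondervan \cite{JLZ} recently proved, among other results, that this extension has competitive ratio at most $4$. The exact ratio of round robin itself has remained unknown, even on one machine.

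This problem has a parallel in the theory of means. P\'ales and Pasteczka \cite{PP} proved the following generalization of the inequalities of Hardy and Carleman.

\begin{thm}\label{thm:PP}
Let $M$ be a symmetric, increasing, Jensen concave, repetition invariant and homogeneous mean on $(0,\infty)$. Then the smallest $C\in[1,\infty]$ such that $\sum_{n}M(x_1,\dots,x_n)\le C\sum_{n}x_n$ for all positive summable sequences is
\[
  C=\lim_{n\to\infty}nM\big(1,\tfrac12,\dots,\tfrac1n\big).
\]
\end{thm}

Their proof, which builds on a construction of Kedlaya \cite{Ked}, repeats the data so as to fill an array and averages this array by rows and by columns. Concavity and monotonicity then replace arbitrary data by a single extremal profile, and the same profile gives the lower estimate.

Round robin resembles such a mean, because at each moment it averages over the active jobs, and because it is invariant under repetition of jobs. Like the proof of Theorem~\ref{thm:PP}, ours involves an array and an extremal profile, although we do not invoke the theorem itself. Our array is indexed by moments of time and by small pieces of jobs, and our profile is given by a solution of $V''=V'-V$. The difficulty here is that the active jobs do not form an initial segment of a fixed sequence, since they arrive and leave in an arbitrary order.

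This paper has two goals: \\
--- To prove a mixed-mean inequality that is valid for every such order. \\
--- To deduce from it that $\Gamma_{\rm w}=\Gamma_m=\big(1-e^{-\pi/\sqrt{27}}\big)^{-1}$ for all $m\in\N$.

\section{Schedules and their basic properties}

We write $a_+:=\max(a,0)$, and $|S|$ for the length of a finite union of intervals $S$. Relations between such sets are understood up to finitely many points.

On one machine, round robin is \emph{repetition invariant} in the following sense. If a job $j$ is replaced by $k$ jobs with release date $r_j$, size $p_j/k$ and weight $w_j/k$, then all of them finish at the old time $C_j$, and the other jobs are not affected. Hence $\RR$ is unchanged, while $\OPT$ does not increase. Multiplying all weights by a constant does not change $\RR/\OPT$. Therefore every instance with rational weights yields an instance with unit weights whose ratio $\RR/\OPT$ is at least as large.

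\subsection{The reference schedule}
Fix an instance and the number $m$. The \emph{reference schedule} uses one machine of speed $m$. At each moment it processes a released, unfinished job with the largest ratio $w_j/p_j$, ties being broken in a fixed order. Put
\[
  X(t):=\sum_j\frac{w_j}{p_j}\cdot\big(\text{amount of $j$ that the reference schedule has left at time $t$}\big),
\]
where the sum includes the jobs not yet released. The next lemma is the standard mean busy time bound, cf.\ Goemans \cite{Goe}. We include its short proof.

\begin{lem}\label{lem:busy}
We have $\displaystyle\int_0^\infty X(t)\,dt+\frac12\sum_jw_jp_j\le\OPT$.
\end{lem}

\begin{proof}
For a schedule $u$, define $X_u$ in the same way as $X$. Since $u_j\le1$, the amount of $j$ left at time $t$ is at most $\min(p_j,(C_j-t)_+)$, and $C_j\ge p_j$. Hence
\[
  \int_0^\infty X_u(t)\,dt\le\sum_jw_j\Big(C_j-\frac{p_j}2\Big).
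\]
On the other hand, $X_u(t)=\int_0^\infty P_\alpha(t)\,d\alpha$, where $P_\alpha(t)$ is the total amount left of the jobs with $w_j/p_j>\alpha$. The reference schedule works on these jobs at the full speed $m$ whenever one of them is released and unfinished, so it leaves the smallest possible amount of them at every time. Thus $X\le X_u$.
\end{proof}

The function $X$ is continuous, nonincreasing and piecewise linear, and it goes from $\Omega:=\sum_jw_j$ to $0$. While $j$ is processed, its slope is $-mw_j/p_j$. Let $E_j$ be the set of values taken by $X$ while $j$ is processed. The sets $E_j$ are finite unions of intervals, they partition $[0,\Omega]$, and $|E_j|=w_j$. One may think of the points of $E_j$ as infinitesimal repetitions of job $j$. Since no job is processed before its release,
\begin{equation}\label{rel}
  E_j\subseteq[0,X(t)]\qquad\text{whenever } r_j>t.
\end{equation}

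\begin{lem}\label{lem:array}
Let $u$ be a schedule and let $\beta\colon[0,\Omega]\to[0,\infty)$ be a Borel function. Then
\[
  \int_0^\infty\bigg(\sum_j\frac{u_j(t)}{mw_j}\int_{E_j}\beta(x)\,dx\bigg)dt\le\int_0^\infty\beta(X(t))\,dt.
\]
\end{lem}

\begin{proof}
Consider the array whose entry in row $t$ and column $x\in E_j$ is $u_j(t)\beta(x)/(mw_j)$. The left-hand side is its integral taken by rows. Taken by columns, this integral is $\sum_j\frac{p_j}{mw_j}\int_{E_j}\beta$. By the substitution $x=X(t)$, the last sum is the integral of $\beta(X(t))$ over the times at which the reference machine is busy.
\end{proof}

Given a schedule $u$, with completion times $C_j$ and active sets $A(t)$, put
\[
  S(t):=\bigcup_{j\in A(t)}E_j,\qquad \sigma(t):=\big|S(t)\cap(X(t),\infty)\big|,\qquad N(t):=\sum_{j:\,C_j>t}w_j.
\]
Then $\sigma(t)\le|S(t)|=W(t)$, and the cost of $u$ equals $\int_0^\infty N(t)\,dt$.

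\begin{lem}\label{lem:order}
For every schedule and all $t,t'\ge0$, we have
\begin{enumerate}[\quad\rm(i)]
\item $N(t)\le X(t)+\sigma(t)$;
\item $\big|S(t)\cap(X(t'),\infty)\big|\le\sigma(t')$ whenever $X(t')>X(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rel}, if $C_j>t$, then $E_j\cap(X(t),\infty)\subseteq S(t)$. This gives (i). In (ii) we have $t'<t$. If $j\in A(t)$ and $E_j\cap(X(t'),\infty)$ has positive length, then $r_j\le t'$ by \eqref{rel}, and $C_j>t>t'$. Hence $j\in A(t')$.
\end{proof}

\subsection{The extremal mean}
For the rest of the paper, let
\[
  T:=\frac{2\pi}{\sqrt{27}},\qquad c:=e^{-T/2},\qquad \rho:=1-c,\qquad
  V(\theta):=\frac{2c}{\sqrt3}\,e^{\theta/2}\sin\frac{\sqrt3\,\theta}{2}.
\]
Since $T/2<\ln2$, we have $0<\rho<\frac12$. Since $\sqrt3\,T/2=\pi/3$, we have
\begin{equation}\label{V}
  V''=V'-V,\qquad V(0)=0,\quad V'(0)=c,\qquad V(T)=V'(T)=1.
\end{equation}
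On $(0,T]$, the function $V$ is positive, and
\begin{equation}\label{cot}
  \frac{V'(\theta)}{V(\theta)}=\frac12+\frac{\sqrt3}2\cot\frac{\sqrt3\,\theta}2
  \quad\text{decreases strictly from $\infty$ to $1$.}
\end{equation}
The function $\eta:=\rho+V'-V$ satisfies $\eta'=-V$, so it decreases strictly from $1$ to $\rho$ on $[0,T]$. We may therefore define $\ell\colon[0,1]\to[0,\infty)$ by
\[
  \ell(y):=0\quad(0\le y\le\rho),\qquad \ell(\eta(\theta)):=1-V'(\theta)\quad(0\le\theta\le T).
\]

\begin{lem}\label{lem:ell}
The function $\ell$ is continuous, nondecreasing and convex, and $\ell(1)=\rho$. Moreover, for $y\in[0,1]$ and $\tau:=\rho-\ell(y)$,
\begin{equation}\label{id}
  \int_0^y(\tau-x)_+\,dx=\int_y^1\big(x-\ell(x)-\tau\big)\,dx.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{V}, the two definitions agree at $\rho$, and $\ell(1)=1-c=\rho$. We have $\ell'(\eta(\theta))=V'(\theta)/V(\theta)-1$. By \eqref{cot}, $\ell'$ increases from $0$ to $\infty$ on $[\rho,1)$. This proves the first assertion.

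Let $y=\eta(\theta)$. Then $\tau=V'-c\in[0,\rho]$, so the left-hand side of \eqref{id} is $\tau^2/2$, and its derivative in $\theta$ is $\tau V''$. As $y-\ell(y)-\tau=y-\rho=V''$, the derivative of the right-hand side is
\[
  VV''-(1-y)V''=(V'-c)V''=\tau V''.
\]
Both sides vanish at $\theta=0$, so \eqref{id} holds on $[\rho,1]$. On $[0,\rho]$ we have $\tau=\rho$, and both sides have the derivative $\rho-y$ with respect to $y$.
\end{proof}

For $0\le y\le n$, where $n$ is now a real number, put $\Lambda(y,n):=n\ell(y/n)$, with $\Lambda(0,0):=0$. Then $\Lambda$ is homogeneous and nondecreasing in $y$, it vanishes for $y\le\rho n$, and $\Lambda(n,n)=\rho n$. The monotonicity of $\ell$ and Jensen's inequality give, respectively, the two halves of
\begin{equation}\label{shift}
  \Lambda(y,n)\le\Lambda(y+g,n+g)\le\Lambda(y,n)+\rho g,\qquad g\ge0.
\end{equation}
Since $\Lambda(y',k)-\Lambda(y,k)=\int_y^{y'}\ell'(s/k)\,ds$, convexity also gives
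\begin{equation}\label{incr}
  \Lambda(y',k)-\Lambda(y,k)\le\Lambda(y',n)-\Lambda(y,n),\qquad 0\le y\le y'\le n\le k.
\end{equation}
In the language of Theorem~\ref{thm:PP}, the map $(s,n)\mapsto n-\Lambda(n-s,n)/\rho$ is a homogeneous, increasing and concave mean of the two numbers $0\le s\le n$. It is more convenient to compute with $\Lambda$. We also need, for $0\le x\le y\le n$,
\[
  \Phi(x,y,n):=\sup_{k\ge n}\min\big(\rho k-x,\ \Lambda(y,k)\big),\qquad F(y,n):=\Lambda(y,n)+\rho n.
\]

\begin{lem}\label{lem:Phi}
Let $0\le x\le y\le n$.
\begin{enumerate}[\quad\rm(i)]
\item $\Phi$ is nonincreasing in its first and in its third variable.
\item $0\le\Phi(x,y,n)\le\rho(y-x)$. In particular, $\Phi(y,y,n)=0$.
\item If $y'\le n'$ and $0\le n'-n\le y'-y$, then $F(y,n)\le F(y',n')$ and
\[
  \Phi(x,y',n')-\Phi(x,y,n)\le F(y',n')-F(y,n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) and the inequality $\Phi\ge0$ are immediate. For $g\ge0$ and $k\ge n$, \eqref{shift} gives
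\[
  \min\big(\rho(k+g)-x,\ \Lambda(y+g,k+g)\big)\le\min\big(\rho k-x,\ \Lambda(y,k)\big)+\rho g.
\]
Hence
\begin{equation}\label{move}
  \Phi(x,y+g,n+g)\le\Phi(x,y,n)+\rho g.
\end{equation}
We have $\Phi(x,x,x)=0$, because $\Lambda(x,k)=0$ when $\rho k>x$. Thus (i) and \eqref{move} yield $\Phi(x,y,n)\le\Phi(x,y,y)\le\rho(y-x)$, which is (ii).

For (iii), put $g:=n'-n$, and pass from $(y,n)$ to $(y+g,n')$ and then to $(y',n')$. In the first step, $F$ grows by at least $\rho g$ by \eqref{shift}, while $\Phi$ grows by at most $\rho g$. In the second step, $F$ grows by
\[
  \delta:=\Lambda(y',n')-\Lambda(y+g,n')\ge0.
\]
By \eqref{incr}, $\Lambda(y',k)\le\Lambda(y+g,k)+\delta$ for every $k\ge n'$, so $\Phi$ grows by at most $\delta$.
\end{proof}

\section{Main Results}

We begin with the mixed-mean inequality. It bounds from below the average of a single function $x-L(x)$ over each of the sets $S(t)$. The function $L$ plays the role of a dual solution for the relaxation in Lemma~\ref{lem:busy}, as in the dual fitting arguments of \cite{IKM,JLM}. The parameter $d$ will be $0$ for one machine and $m$ for $m$ machines.

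\begin{prop}\label{prop:mixed}
Fix a schedule and a number $d\ge0$, and put
\[
  n(t):=X(t)+(\sigma(t)-d)_+.
\]
There exists a nondecreasing function $L$ on $[0,\Omega]$, with $0\le L(x)\le\rho x$, such that, for every $t\ge0$,
\begin{align}
  L(X(t))&=\rho n(t)&&\text{if }\sigma(t)\le d,\label{A}\\
  \frac1{W(t)}\int_{S(t)}\big(x-L(x)\big)\,dx+L(X(t))&\ge\rho n(t)&&\text{if }W(t)>0.\label{B}
\end{align}
\end{prop}

\begin{proof}
A \emph{chain below $z$} is a finite sequence of pairs $(y_1,n_1),\dots,(y_k,n_k)$, each of the form $(X(t),n(t))$ for some $t\ge0$, such that
\[
  0=:y_0\le y_1\le\cdots\le y_k\le z.
\]
Its \emph{value} is $\sum_{i=1}^k\Phi(y_{i-1},y_i,n_i)$. The empty chain has value $0$. Let $L(z)$ be the supremum of the values of the chains below $z$. Then $L$ is nondecreasing, and $0\le L(z)\le\rho z$ by Lemma~\ref{lem:Phi}(ii).

Fix $t$, and write $y:=X(t)$, $n:=n(t)$ and $S:=S(t)$. If $\sigma(t)\le d$, then $n=y$, and the chain consisting of $(y,y)$ gives $L(y)\ge\Phi(0,y,y)\ge\rho y$. This proves \eqref{A}. To prove \eqref{B}, put
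\[
  \tau:=\rho n-\Lambda(y,n),\qquad v(x):=x-L(x)+L(y)-\rho n.
\]
We have to show that $\int_Sv\ge0$. We estimate $v$ separately on the two sides of $y$.

First let $x\le y$. Appending $(y,n)$ to a chain below $x$ gives a chain below $y$. By Lemma~\ref{lem:Phi}(i), this increases the value by at least $\Phi(x,y,n)$. Hence
\[
  L(y)-L(x)\ge\Phi(x,y,n)\ge\min\big(\rho n-x,\ \Lambda(y,n)\big),
\]
which means that
\begin{equation}\label{low}
  v(x)\ge-(\tau-x)_+,\qquad 0\le x\le y.
\end{equation}

Next, for $y\le z\le\Omega$, put
\[
  \kappa(z):=\big(|S\cap(z,\infty)|-d\big)_+,\qquad \nu(z):=z+\kappa(z),\qquad f(z):=F(z,\nu(z)).
\]
Then $\nu(y)=n$. The function $\kappa$ is nonincreasing and $1$-Lipschitz, so $0\le\nu(z')-\nu(z)\le z'-z$ for $z\le z'$. By Lemma~\ref{lem:Phi}(iii), $f$ is nondecreasing and
\begin{equation}\label{step}
  \Phi(x,z',\nu(z'))\le\Phi(x,z,\nu(z))+f(z')-f(z),\qquad \max(x,y)\le z\le z'.
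\end{equation}
We claim that
\begin{equation}\label{up}
  L(z)\le L(y)+f(z)-f(y),\qquad y\le z\le\Omega.
\end{equation}
Take a chain below $z$. If it is a chain below $y$, its value is at most $L(y)$. Otherwise, let $i$ be the first index with $y_i>y$. By Lemma~\ref{lem:order}(ii), $n_l\ge\nu(y_l)$ for all $l\ge i$. Therefore Lemma~\ref{lem:Phi}(i), (ii) and \eqref{step} give
\begin{align*}
  \Phi(y_{i-1},y_i,n_i)&\le\Phi(y_{i-1},y,n)+f(y_i)-f(y),\\
  \Phi(y_{l-1},y_l,n_l)&\le f(y_l)-f(y_{l-1}),\qquad l>i.
\end{align*}
The first $i-1$ pairs of the chain, followed by $(y,n)$, form a chain below $y$. Thus the value of the original chain is at most $L(y)+f(y_k)-f(y)$, and \eqref{up} follows.

We now close the gaps of $S$. Put $\tilde z:=n-\kappa(z)\in[y,n]$ and $g:=\nu(z)-n=z-\tilde z\ge0$. By \eqref{shift} and $2\rho<1$,
\begin{align*}
  f(z)-f(y)&=\Lambda(\tilde z+g,n+g)-\Lambda(y,n)+\rho g\\
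  &\le\Lambda(\tilde z,n)-\Lambda(y,n)+g.
\end{align*}
Together with \eqref{up}, this yields
\begin{equation}\label{high}
  v(z)\ge\tilde z-\Lambda(\tilde z,n)-\tau,\qquad y\le z\le\Omega.
\end{equation}
Where $\kappa(z)=0$, the right-hand side is $n-\rho n-\tau\ge(1-2\rho)n\ge0$. The set $\{z\in S: z>y,\ \kappa(z)>0\}$ is a finite union of intervals. The map $z\mapsto\tilde z$ translates these intervals so that they tile $[y,n]$. Consequently, by \eqref{low} and \eqref{high},
\[
  \int_Sv\ge-\int_0^y(\tau-x)_+\,dx+\int_y^n\big(x-\Lambda(x,n)-\tau\big)\,dx.
\]
The right-hand side is zero, by \eqref{id} and homogeneity.
\end{proof}

The function $V$ also provides the lower estimate. We use instances on which round robin finishes all jobs at the same moment. The importance of such instances was pointed out in \cite{JLM}.

\begin{thm}\label{thm:lower}
We have $\Gamma_1\ge1/\rho$.
\end{thm}

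\begin{proof}
Let $K\in\N$, $0<q<1$, $V_0=0$, and let $V_1,\dots,V_K$ satisfy $V_{k-1}<qV_k$. Put
\[
  t_k:=(1-q)\sum_{i<k}q^iV_i\quad(1\le k\le K+1),\qquad D:=t_{K+1}+q^{K+1}V_K.
\]
For $k=1,\dots,K$, release two jobs at time $t_k$. Their weights are
\[
  a_k:=(1-q)V_k\qquad\text{and}\qquad b_k:=qV_k-V_{k-1},
\]
and their sizes are $q^ka_k$ and $q^kb_k$. The total weight released in $[0,t_k]$ is $V_k$, and $t_{k+1}-t_k=(q^k-q^{k+1})V_k$. By induction, round robin has left the amount $q^kw$ of every released job of weight $w$ at time $t_k$. Hence all jobs finish at time $D$, and $\RR=V_KD$.

For comparison, process the job of weight $a_k$ during $[t_k,t_{k+1}]$. Then process the jobs of weights $b_K,\dots,b_1$, in this order. Their sizes are $q^{k+1}V_k-q^kV_{k-1}$, so the job of weight $b_k$ finishes at time $D-q^kV_{k-1}$. Thus
\begin{equation}\label{gain}
  \OPT\le V_KD-G,\qquad G:=\sum_{k=1}^K\big(a_k(D-t_{k+1})+b_kq^kV_{k-1}\big).
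\end{equation}

Choose $h:=T/K$, $q:=e^{-h}$ and $V_k:=V(kh)$. This is admissible, because $e^{-\theta}V(\theta)$ is strictly increasing on $[0,T]$ by \eqref{cot}. By \eqref{V}, we have $(e^{-\theta}V')'=-e^{-\theta}V$ and $V(T)=V'(T)$. Hence, uniformly for $0\le k\le K$,
\[
  D-t_{k+1}=\int_{kh}^Te^{-\theta}V(\theta)\,d\theta+e^{-T}V(T)+O(h)=e^{-kh}V'(kh)+O(h).
\]
Also $a_k=hV(kh)+O(h^2)$ and $b_k=h(V'-V)(kh)+O(h^2)$. As $K\to\infty$, we obtain $V_KD\to V'(0)=c$ and
\[
  G\to\int_0^Te^{-\theta}\big(2VV'-V^2\big)\,d\theta=e^{-T}V(T)^2=c^2.
\]
So the lower bound $V_KD/(V_KD-G)$ for $\RR/\OPT$ tends to $1/(1-c)=1/\rho$.

For fixed $K$, this lower bound depends continuously on $q,V_1,\dots,V_K$, which may therefore be replaced by nearby rational numbers. The weights are then rational, and repetition invariance produces an instance with unit weights.
\end{proof}

We can now determine the best constant in \eqref{CR}.

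\begin{thm}\label{thm:main}
On one machine, every instance satisfies
\begin{equation}\label{main}
  \RR\le\frac1\rho\Big(\OPT-\frac12\sum_jw_jp_j\Big).
\end{equation}
The competitive ratio of round robin with release dates is
\[
  \Gamma_1=\Gamma_{\rm w}=\frac1{1-e^{-\pi/\sqrt{27}}}.
\]
\end{thm}

\begin{proof}
For an arbitrary schedule $u$ on $m$ machines, let $L$ be given by Proposition~\ref{prop:mixed}, and put
\[
  \beta(x):=x-L(x)\ge0,\qquad B(t):=\sum_j\frac{u_j(t)}{mw_j}\int_{E_j}\beta(x)\,dx\ge0.
\]
Since $X=\beta(X)+L(X)$, Lemmas~\ref{lem:busy} and \ref{lem:array} give
\begin{equation}\label{dual}
  \OPT-\frac12\sum_jw_jp_j\ge\int_0^\infty\big(B(t)+L(X(t))\big)\,dt.
\end{equation}

Now let $m=1$ and $d=0$, and let $u$ be the round robin schedule. If $W(t)>0$, then $B(t)$ is the arithmetic mean of $\beta$ over $S(t)$, and \eqref{B} applies. If $W(t)=0$, then $\sigma(t)=0$, and \eqref{A} applies. In both cases, by Lemma~\ref{lem:order}(i),
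\[
  B(t)+L(X(t))\ge\rho\big(X(t)+\sigma(t)\big)\ge\rho N(t).
\]
As $\int_0^\infty N=\RR$, inequality \eqref{main} follows from \eqref{dual}. Thus $\Gamma_1\le\Gamma_{\rm w}\le1/\rho$, and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

In particular, no instance attains the best constant, since the sum subtracted in \eqref{main} is positive.

\section{Applications}

Proposition~\ref{prop:mixed} holds for every schedule and every number of machines. We apply it to two further situations.

\subsection{Identical machines}
When fewer than $m$ jobs are active, round robin leaves some machines idle, and $B(t)$ is no longer the mean of $\beta$ over $S(t)$. The parameter $d$ and the term $\frac12\sum_jw_jp_j$ compensate for this.

\begin{cor}
For every $m\in\N$, we have $\Gamma_m=\big(1-e^{-\pi/\sqrt{27}}\big)^{-1}$.
\end{cor}

\begin{proof}
Let all weights be $1$, let $u$ be the round robin schedule, and take $d=m$. If $W(t)\ge m$, then $B(t)$ is the mean of $\beta$ over $S(t)$, and \eqref{B} applies. If $W(t)<m$, then $\sigma(t)<m$, and \eqref{A} applies. Hence $B(t)+L(X(t))\ge\rho n(t)$ for all $t$. By Lemma~\ref{lem:order}(i),
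\[
  N(t)\le n(t)+\min(\sigma(t),m)\le n(t)+\min(W(t),m).
\]
The total rate of round robin at time $t$ is $\min(W(t),m)$, and its integral is $\sum_jp_j$. Therefore \eqref{dual} and $\rho<\frac12$ give
\[
  \OPT\ge\int_0^\infty\Big(\rho n(t)+\frac12\min(W(t),m)\Big)dt\ge\rho\int_0^\infty N(t)\,dt=\rho\,\RR.
\]

Conversely, take an instance with unit weights on one machine, and make $m$ copies of each job, keeping its size. On $m$ machines, round robin gives each copy the rate that the original job had, so $\RR$ is multiplied by $m$. Running one copy of the instance on each machine shows that $\OPT$ is multiplied by at most $m$. Thus $\Gamma_m\ge\Gamma_1=1/\rho$.
\end{proof}

We have not determined the corresponding constant for weighted jobs on several machines.

\subsection{Time sharing}
Some rules reserve a fixed share of the machine for round robin and spend the rest according to predictions of the job sizes. The preferential round robin rule of Purohit, Svitkina and Kumar \cite{PSK} is of this kind. The next bound holds however the rest is spent.

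\begin{cor}
Let $0<\lambda\le1$, and let $u$ be a schedule on one machine such that $u_j(t)\ge\lambda w_j/W(t)$ for all $t$ and all $j\in A(t)$. Then
\[
  \sum_jw_jC_j\le\frac{\OPT}{\lambda\big(1-e^{-\pi/\sqrt{27}}\big)}.
\]
\end{cor}

\begin{proof}
Take $d=0$. If $W(t)>0$, then $B(t)$ is at least $\lambda$ times the mean of $\beta$ over $S(t)$. Since $L\ge0$, it follows from \eqref{A}, \eqref{B} and Lemma~\ref{lem:order}(i) that $B(t)+L(X(t))\ge\lambda\rho N(t)$ for all $t$. Now apply \eqref{dual}.
\end{proof}

For example, a rule that devotes half of the machine to round robin has, for arbitrary weights and release dates, a competitive ratio of at most
\[
  \frac{2}{1-e^{-\pi/\sqrt{27}}}\approx4.408.
\]

\end{document}
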